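\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\X}{\mathfrak{X}}
\newcommand{\Y}{\mathfrak{Y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\Dtors}{D_{\mathrm{tors}}}
\newcommand{\Nuc}{\mathrm{Nuc}}
\newcommand{\eNuc}{\mathrm{Nuc}^{\mathrm{Ef}}}
\newcommand{\csNuc}{\mathrm{Nuc}^{\mathrm{CS}}}
\newcommand{\dualpr}{\mathrm{Cat}^{\mathrm{dual}}_{\mathrm{st}}}
\newcommand{\pr}{\mathrm{Pr}^{\mathrm{L}}_{\mathrm{st}}}
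\newcommand{\FunL}{\mathrm{Fun}^{\mathrm{L}}}
\newcommand{\FunLL}{\mathrm{Fun}^{\mathrm{LL}}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\Kos}{\mathrm{Kos}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\nat}{\mathbf{N}}
\newcommand{\bk}{\mathbf{k}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\thick}{thick}

\title{Morita Theory for Nuclear Modules and Reconstruction of Formal Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine what a category of nuclear modules remembers about a formal scheme \(\X\) when its tensor product is forgotten.
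For Efimov's category \(\eNuc(\X)\) and for the Clausen--Scholze category \(\csNuc(\X)\), the triangulated structure alone determines the subcategory \(\Dtors(\X)\) of torsion modules, and it determines \(\X\) when \(\X\) is the formal spectrum of an ordinary ring.
We also classify the strongly continuous functors between nuclear categories.
It follows that equivalences of nuclear \(\infty\)-categories are the same as equivalences of torsion \(\infty\)-categories.
For \(\eNuc\) these two results assume that the structure sheaves are bounded, and we show that they fail for general spectral formal schemes.
With the tensor product retained, both constructions are fully faithful on all quasi-compact quasi-separated formal schemes with locally finitely generated ideals of definition.
No Noetherian hypothesis is used.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper studies the reconstruction of formal schemes from nuclear modules without the use of a monoidal structure.

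A formal scheme \(\X\) has two categories of nuclear modules, the category \(\csNuc(\X)\) of Clausen and Scholze \cite{Sch26,And23,AM24} and the larger category \(\eNuc(\X)\) of Efimov \cite{Efi25}.
We write \(\Nuc\) for either one, with the same choice throughout a statement.
The derived category \(\Dtors(\X)\) of torsion modules is a full subcategory of \(\Nuc(\X)\), and its inclusion has a right adjoint \(L\).

Matsukawa \cite{Mat26} proved that a Noetherian formal scheme is determined by the tensor triangulated category \(\Ho(\eNuc(\X))\).
The key step there identifies \(\Dtors(\X)\) as the largest localizing tensor ideal that is generated, as a localizing subcategory, by compact objects.
The same result is obtained for \(\csNuc\) under a hypothesis on the restriction functors which holds in the affine case.
Our first theorem removes the tensor product from the key step, together with the Noetherian and affine hypotheses.
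Our conventions on formal schemes are given at the end of this section.

\begin{thm}[Theorems \ref{thm:products} and \ref{thm:reconstruction}]\label{intro:reconstruction}
Let \(\X,\Y\) be formal schemes, and let \(F:\Ho(\Nuc(\X))\to\Ho(\Nuc(\Y))\) be a triangulated equivalence, not assumed to be monoidal.
\begin{enumerate}
\item \(F\) restricts to an equivalence \(\Ho(\Dtors(\X))\cong\Ho(\Dtors(\Y))\).
\item If \(\X=\Spf A\) for an ordinary ring \(A\), then \(\X\cong\Y\).
\item If \(\X,\Y\) are classical and \(F\) is symmetric monoidal, then \(\X\cong\Y\).
\end{enumerate}
\end{thm}

Part (2) cannot hold for all \(\X\), since an abelian variety and its dual have equivalent derived categories \cite{Muk81}.
The natural question is whether an equivalence of nuclear categories is anything more than an equivalence of torsion categories.
We answer it by describing all strongly continuous functors.

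Call a continuous functor \(\Phi:\Dtors(\X)\to\Dtors(\Y)\) \emph{admissible} if it sends compact objects to dualizable objects and if, on affine charts, the homotopy groups of its Fourier--Mukai kernel modulo an ideal of definition of \(\Y\) are killed by an ideal of definition of \(\X\) (Definition \ref{defn:admissible}).

\begin{thm}[Theorems \ref{thm:continuity} and \ref{thm:functors}, Corollary \ref{cor:morita}]\label{intro:functors}
Let \(\X,\Y\) be formal schemes.
\begin{enumerate}
\item Each strongly continuous \(F:\Nuc(\X)\to\Nuc(\Y)\) satisfies \(LF\cong F_\tors L\) for a unique continuous functor \(F_\tors\).
The resulting functor
\[
\FunLL(\Nuc(\X),\Nuc(\Y))\to\FunL(\Dtors(\X),\Dtors(\Y)):F\mapsto F_\tors
\]
is fully faithful.
\item If \(\Nuc=\csNuc\), or if \(\Y\) is truncated, its essential image consists of the admissible functors.
\item If \(\Nuc=\csNuc\), or if \(\X,\Y\) are truncated, it identifies the space of equivalences \(\Nuc(\X)\cong\Nuc(\Y)\) with the space of equivalences \(\Dtors(\X)\cong\Dtors(\Y)\).
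\end{enumerate}
\end{thm}

Classical formal schemes, and in particular Noetherian ones, are truncated.
Example \ref{example:unbounded} shows that (2) and (3) are false for \(\eNuc\) without this hypothesis.

Restoring the tensor product gives the following theorem.
In \cite{Mat26} it is proved for Noetherian formal schemes over a field or \(\mathbf Z\) whose residue fields have transcendence degree less than the continuum, again with an extra hypothesis for \(\csNuc\).

\begin{thm}[Theorem \ref{thm:tannaka}]\label{intro:tannaka}
The contravariant functors \(\X\mapsto\eNuc(\X)\) and \(\X\mapsto\csNuc(\X)\), from all formal schemes to \(\CAlg(\dualpr)\), are fully faithful.
\end{thm}

Our starting point is an argument from \cite[\S3]{Mat26}: for \(f\) in an ideal of definition, the diagonal matrix \((f,f^2,f^3,\ldots)\) has infinite rank wherever \(f\ne0\).
We use more general infinite sums of increasingly small trace-class maps.
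By comparing ranks we show that a strongly continuous functor from \(\Nuc(\X)\) to the derived category of a field kills the kernel of \(L\).
To pass from fields to arbitrary rings, we assemble chains of small maps into one endomorphism and prove that it becomes nilpotent.

Section 2 fixes notation and collects the results we use.
Section 3 studies small maps and gives a global description of \(\csNuc\).
Section 4 constructs \(F_\tors\).
Theorems \ref{intro:functors} and \ref{intro:tannaka} are proved in Section 5, and Theorem \ref{intro:reconstruction} in Section 6.
The appendix contains three statements that involve only torsion modules.

\subsection*{Assumptions and Notation}

We use derived completion, so that torsion modules satisfy Zariski descent without finiteness assumptions; see \cite[\S7.3, \S8.1]{Lur18}.
An affine formal scheme \(\Spf A\) is given by a connective \(\mathbb E_\infty\)-ring \(A\) which is complete for an ideal \(I=(f_1,\ldots,f_r)\subset\pi_0A\), where \(r\geq1\).
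It is the space \(V(I)\) with the sheaf \(D(g)\mapsto A[1/g]^\wedge_I\).
If \(B\) is complete for \(J\), the morphisms \(\Spf B\to\Spf A\) are the maps \(A\to B\) that carry \(I\) into \(\sqrt J\).

A \emph{formal scheme} is glued from these along open subsets and is always quasi-compact and quasi-separated.
Open subsets are understood to be quasi-compact.
A formal scheme is \emph{truncated} if its coordinate rings have finitely many nonzero homotopy groups.
The derived completion of any ordinary ring at any finitely generated ideal is an example.
It is \emph{classical} if it is locally the completion of an ordinary ring at a weakly proregular sequence; it is then a formal scheme in the usual sense.
Noetherian formal schemes and \(p\)-adic formal schemes with bounded \(p\)-power torsion are classical.

A functor is continuous if it preserves colimits, and strongly continuous if its right adjoint does too.
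The categories of such functors are \(\FunL\) and \(\FunLL\).
We write \(\pr\) for presentable stable \(\infty\)-categories with continuous functors, and \(\dualpr\) for the dualizable ones with strongly continuous functors.
Mapping spectra are denoted by \(\Hom\), and the \(\infty\)-category of \(A\)-modules by \(D(A)\).
We write \(M^\vee\) for the internal Hom from \(M\) to \(1\), and \(M^{(\nat)}\) for a countable coproduct of copies of \(M\).

\section{Preliminaries}

\subsection{Dualizable categories}

A reference for this subsection is \cite[\S1]{Efi24}.
A morphism \(x\to x'\) is \emph{compact} if its composite with any map from \(x'\) to a filtered colimit factors through a term of that colimit.
Strongly continuous functors preserve compact morphisms, and fully faithful continuous functors reflect them.
In a compactly generated category they are the morphisms that factor through a compact object.
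If \(u\) is fully faithful and continuous and \(uF\) is strongly continuous, then \(F\) is strongly continuous.

For dualizable \(\cC\), the colimit functor \(\Ind(\cC^{\omega_1})\to\cC\) has a left adjoint \(\hat{\mathcal Y}\), and strongly continuous functors commute with \(\hat{\mathcal Y}\).
Let \(\Theta\) be an exact functor from \(\cC\) to a presentable stable category.
Put \(\Theta^c(x)=\colim\Theta(x_i)\), where \((x_i)\) is the ind-object \(\hat{\mathcal Y}(x)\).
Then \(\Theta^c\) is continuous, and equals \(\Theta\) if \(\Theta\) is continuous.
The adjunction gives
\begin{equation}\label{eq:approximation}
\Hom(F',\Theta^c)\cong\Hom(F'|_{\cC^{\omega_1}},\Theta|_{\cC^{\omega_1}})\qquad\text{for continuous }F'.
\end{equation}

\subsection{Torsion modules and nuclear modules}

\subsubsection{Torsion modules}

The category \(\Dtors(\Spf A)\subset D(A)\) consists of the \(I\)-power torsion modules.
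Completion identifies it with the symmetric monoidal category of \(I\)-complete modules, so \(\End(1)=A\).
Gluing defines \(E=\Dtors(\X)\).
The following facts are standard.
The second follows from the localization theorem \cite[Theorem 2.1]{Nee92} by the induction of \cite[Theorem 3.1.1]{BV03}; compare \cite[\S2.2]{Mat26}.
\begin{enumerate}
\item[(T1)] For an open subset \(j=j_U:U\to\X\), the functor \(j_*\) is fully faithful and continuous, and satisfies the projection formula.
By Mayer--Vietoris, \(1\) lies in the thick subcategory generated by the \(j_{U*}1\) with \(U\) affine.
\item[(T2)] Both \(E\) and \(\ker j^*\) are generated by a single compact object of \(E\), and \(E^\omega/(\ker j^*)^\omega\to\Dtors(U)^\omega\) is fully faithful.
The compact objects are those that are locally perfect torsion modules.
They are dualizable, and stable under duals and under tensoring with dualizable objects.
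\end{enumerate}
We write \(K=K_\X\) for a compact generator.

Fix a sequence \(0=W_0\to W_1\to\cdots\) of compact objects with colimit \(1\), and put \(C_k=\cofib(W_k\to1)\).
For example, \(1\to C=\cofib(K^\vee\otimes K\to1)\) becomes null after tensoring with \(K\), so we can take \(W_k=\fib(1\to C^{\otimes k})\).
On \(\Spf A\) we always take the Koszul complexes
\[
W_k=\bigotimes_{i=1}^r\fib(f_i^k:A\to A).
\]
The existence of this sequence shows that dualizable objects are \(\omega_1\)-compact and that \(K\otimes-\) is conservative.

\begin{defn}
Let \(\cT(\X)=\thick(K^{(\nat)})\), and let \(\cF(\X)\) be the full subcategory of those \(M\in E\) with \(K\otimes M\in\cT(\X)\).
Put \(G=1^{(\nat)}\in\cF(\X)\).
\end{defn}

Neither category depends on \(K\).
Since \(M=\colim W_k\otimes M\), we have \(\cF(\X)\subset E^{\omega_1}\).
The next proposition is proved in the appendix.

\begin{prop}\label{prop:torsion}
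\begin{enumerate}
\item If \(\X=\Spf A\), then \(\cF(\X)=\thick(G)\), and the dualizable objects form \(\thick(1)\cong\Perf(A)\).
\item For an open immersion \(j\), both \(j^*\) and \(j_*\) preserve \(\cT\), \(\cF\), and \(\omega_1\)-compact objects.
\end{enumerate}
\end{prop}

By (T1), membership in \(\cF(\X)\) is therefore local.
Hence \(\cF\) is stable under tensor products and under pullback along any morphism.

\subsubsection{Efimov's category}

Put \(\cI(\X)=\Ind(E^{\omega_1})\).
The colimit functor \(L:\cI(\X)\to E\) is symmetric monoidal.
It has a fully faithful right adjoint \(y\), the restricted Yoneda embedding, and a fully faithful left adjoint \(\iota:E=\Ind(E^\omega)\to\cI(\X)\).
We keep the notation \(j^*,j_*\) for the induced functors on \(\cI\); property (T1) holds for them too.
If \(x=\colim yM_i\) is an ind-object and \(N\in E\), then, as \(1\) is \(\omega_1\)-compact,
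\begin{equation}\label{eq:sections}
\Hom(1,yN\otimes x)\cong\colim_i\Hom_E(1,N\otimes M_i).
\end{equation}
The object \(x\) is \emph{nuclear} if
\begin{equation}\label{eq:nuclear}
\Hom(1,y(Q^\vee)\otimes x)\to\Hom(yQ,x)
\end{equation}
is an isomorphism for all \(Q\in E^{\omega_1}\).
The same definition applies to the ind-completion of any small symmetric monoidal stable category, with the internal dual in place of \(y(Q^\vee)\).
Nuclear objects are stable under colimits and tensor products, and under the ind-extensions of exact symmetric monoidal functors \cite[Lecture VIII]{CS26}.

As in \cite{Mat26}, we let \(\eNuc(\X)\subset\cI(\X)\) be the subcategory of nuclear objects.
An object \(yQ\) with \(Q\in E^{\omega_1}\) is nuclear exactly when \(Q\) is dualizable; in that case we often omit \(y\).
In particular \(\iota E\subset\eNuc(\X)\).
Since \(E\) is generated by compact dualizable objects, it is locally rigid, and the following theorem applies.

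\begin{thm}[{\cite[Theorem 4.2]{Efi25}}]\label{thm:efimov}
Let \(E\) be locally rigid with \(\omega_1\)-compact unit.
The nuclear objects of \(\Ind(E^{\omega_1})\) form a rigid category, and the right adjoint \(\Lambda\) of the restriction of \(L\) to this category is symmetric monoidal.
\end{thm}

By rigidity, \(\eNuc(\X)\) is dualizable, and the right adjoint \(\nu\) of its inclusion into \(\cI(\X)\) is continuous and \(\eNuc(\X)\)-linear \cite[Chapter 1, \S9]{GR17}.
We have \(\Lambda=\nu y\).
Since \(\iota\) is fully faithful, so is \(\Lambda\).

\begin{lem}\label{lem:lambda}
Let \(M,N\in E\) and \(Q\in E^{\omega_1}\).
\begin{enumerate}
\item \(L\) induces an isomorphism \(\Hom(1,yN\otimes\Lambda M)\cong\Hom(1,N\otimes M)\).
In particular \(\Hom(yQ,\Lambda M)\cong\Hom(1,Q^\vee\otimes M)\).
\item For an open immersion \(j\), we have \(j^*\Lambda M\cong\Lambda j^*M\).
\item For compact \(P\in E\) and nuclear \(x\), we have \(P\otimes x\cong\iota(P\otimes Lx)\).
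\end{enumerate}
\end{lem}
\begin{proof}
(1) We have \(\nu(yN\otimes\Lambda M)\cong\Lambda N\otimes\Lambda M\cong\Lambda(N\otimes M)\).

(2) The object \(j^*\Lambda M\) is nuclear.
For \(\omega_1\)-compact \(Q'\) on the open subset, the projection formula and (1) give
\[
\Hom(yQ',j^*\Lambda M)\cong\Hom(1,yj_*(Q'^\vee)\otimes\Lambda M)\cong\Hom(1,Q'^\vee\otimes j^*M)\cong\Hom(yQ',\Lambda j^*M).
\]

(3) Replacing \(x\) by \(\cofib(\iota Lx\to x)\), we may assume \(Lx=0\).
Write \(x=\colim yM_i\).
Then \(\Hom(yQ,P\otimes x)\cong\colim\Hom(P^\vee,Q^\vee\otimes M_i)=0\), because \(P^\vee\) is compact.
\end{proof}

Put \(\eta=\cofib(\iota1\to1)=\colim yC_k\).
By (3), every nuclear \(x\) sits in a fibre sequence
\begin{equation}\label{eq:generic}
\iota Lx\to x\to\eta\otimes x.
\end{equation}
We call \(x\) \emph{generic} if \(Lx=0\).

\subsubsection{The Clausen--Scholze category}

For affine \(\X\), we take \(\csNuc(\X)\) to be the category of nuclear objects of \(\Ind(\thick(G))=\Ind(\cF(\X))\).
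Efimov identifies this with the nuclear objects of \(\Ind(\cF(\X)^\op)\), which is the model used in \cite{Mat26}, and with the nuclear solid modules \cite[Propositions 1.33, 1.34, 7.4 and 7.5]{Efi25}.
See \cite[\S5]{LLS26} for \(\mathbb E_\infty\)-rings.
For general \(\X\), the category \(\csNuc(\X)\) is the limit of these categories over the affine open subsets.

\section{Small morphisms and the Clausen--Scholze category}

Here we construct the compact morphisms on which all later arguments rest.
We also use them to describe \(\csNuc(\X)\) for non-affine \(\X\) in Proposition \ref{prop:cs}.

\begin{defn}
A morphism \(T:M\to M'\) in \(E\) is \emph{trace-class} if it is induced by a map \(1\to M^\vee\otimes M'\), called a witness.
It is \emph{\(k\)-small} if it has a witness that factors through \(1\to C_k\).
\end{defn}

Both properties survive composition with arbitrary morphisms on either side.
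If \(M\) is \(\omega_1\)-compact and \(T\) is trace-class, then Lemma \ref{lem:lambda}(1) factors \(\Lambda T\) as
\begin{equation}\label{eq:factor}
\Lambda M\to yM\to\Lambda M'.
\end{equation}
Thus \(\Lambda T\) is a compact morphism of \(\cI(\X)\).

Let \(\bk=(k_n)\) be a sequence of natural numbers tending to infinity.
For each \(n\), the sequence \(m\mapsto\cofib(W_{\min(m,k_n)}\to W_m)\) vanishes for \(m\le k_n\), has colimit \(C_{k_n}\), and receives a map from \(W_\bullet\).
The product of these sequences over \(n\) is termwise finite, so it is also their coproduct.
Passing to colimits gives a map
\[
s_\bk:1\to\bigoplus_nC_{k_n}
\]
whose components are the canonical maps.
If \(\mathbf l\le\bk\) also tends to infinity, then \(s_\bk\) is the composite of \(s_{\mathbf l}\) with \(\bigoplus(C_{l_n}\to C_{k_n})\).

Part (2) of the next lemma is a version of a familiar description of completed direct sums in the theory of solid modules.

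\begin{lem}\label{lem:null}
\begin{enumerate}
\item If \(T_n:M_n\to M'_n\) is \(k_n\)-small and \(k_n\to\infty\), then \(\bigoplus T_n\) is trace-class.
\item Every map \(s:1\to N^{(\nat)}\) has the form \((\bigoplus v_n)\circ s_\bk\), where \(k_n\to\infty\) and each \(v_n:C_{k_n}\to N\) lifts to \(C_{k_n}^\vee\otimes N\).
\end{enumerate}
\end{lem}
\begin{proof}
(1) Consider the composite
\[
1\xrightarrow{s_\bk}\bigoplus C_{k_n}\to\bigoplus(M_n^\vee\otimes M_n')\to\Big(\bigoplus M_n\Big)^\vee\otimes\bigoplus M'_n.
\]
The morphism that it induces restricts to \(T_n\) on \(M_n\) for every \(n\).

(2) By compactness of the \(W_m\), there are integers \(0=a_0<a_1<\cdots\) and a map of sequences \(W_m\to\bigoplus_{n<a_m}N\) with colimit \(s\).
Put \(k_n=\max\{m\mid a_m\le n\}\).
The \(n\)-th factor of the target sequence vanishes for \(m\le k_n\).
The sequence \(W_{\min(\bullet,k_n)}\) is left Kan extended from these indices, so the \(n\)-th component factors through \(\cofib(W_{\min(\bullet,k_n)}\to W_\bullet)\).
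This gives \(s=(\bigoplus v_n)s_\bk\).

Now let \(l_n\) be the largest \(l\le k_n\) for which \(W_l\otimes C_l\to C_l\to C_{k_n}\) is null; \(l=0\) has this property.
Since \(W_l\otimes C_l\) is compact and \(\colim C_k=0\), we have \(l_n\to\infty\).
The composite \(C_{l_n}\to C_{k_n}\to N\to W_{l_n}^\vee\otimes N\) is null, so \(C_{l_n}\to N\) lifts to \(C_{l_n}^\vee\otimes N\).
Replace \(\bk\) by \(\mathbf l\).
\end{proof}

The category \(\cF(\X)\) is not closed under countable coproducts.
The following notion keeps track of the coproducts that we may form.

\begin{defn}
A class \(\cS\subset E^{\omega_1}\) \emph{presents} \(x\in\cI(\X)\) if every map \(yQ\to x\) with \(Q\in E^{\omega_1}\) factors through \(yS\) for some \(S\in\cS\).
We call \(x\) \emph{tame} if it is presented by a class \(\cS\) such that all countable coproducts of members of \(\cS\) lie in \(\cF(\X)\).
\end{defn}

Tame objects belong to \(\Ind(\cF(\X))\).

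\begin{lem}\label{lem:tame}
For \(M\in\cF(\X)\), the objects \(\Lambda M\) and \(\eta\otimes\Lambda M\) are tame.
\end{lem}
\begin{proof}
Tame objects are stable under shifts and retracts.
Let \(x'\to x\to x''\) be a fibre sequence whose outer terms are presented by \(\cS'\) and \(\cS''\).
Given \(yQ\to x\), factor \(yQ\to x''\) through some \(yS''\), and then factor \(y\cofib(Q\to S'')\to x'[1]\) through some \(yS'[1]\).
The given map factors through \(y\fib(S''\to S'[1])\).
Since fibres commute with coproducts, tame objects form a thick subcategory.
They are preserved by \(j_*\), by adjunction and Proposition \ref{prop:torsion}(2).
By (T1), Lemma \ref{lem:lambda}(2), and Proposition \ref{prop:torsion}(1), we may therefore assume that \(\X\) is affine and \(M=G\).

Put \(G_\bk=\bigoplus C_{k_n}^\vee\).
A map \(yQ\to\Lambda G\) is a map \(1\to(Q^\vee)^{(\nat)}\).
By Lemma \ref{lem:null}(2), it lifts to \(\Lambda G_\bk\) for some \(\bk\) tending to infinity.
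The map \(C_k^\vee\to1\) is \(k\)-small, so \(G_\bk\to G\) is trace-class.
By \eqref{eq:factor}, the objects \(G_\bk\) present \(\Lambda G\).
It follows that the objects \(C_m\otimes G_\bk\) present \(\eta\otimes\Lambda G\).
The Koszul construction gives the \(C_m\otimes C_k^\vee\) finite filtrations whose graded pieces are shifts of \(1\) independent of \(m\) and \(k\).
Hence any countable coproduct of them lies in \(\thick(G)\).
\end{proof}

\begin{prop}\label{prop:cs}
For every formal scheme, \(\csNuc(\X)=\eNuc(\X)\cap\Ind(\cF(\X))\).
This category is dualizable, it is generated under colimits by \(\Lambda\cF(\X)\), and its inclusion into \(\cI(\X)\) is strongly continuous.
\end{prop}
\begin{proof}
Write \(\cF=\cF(\X)\), and first let \(\X\) be affine.
We claim that for \(N\in E\) and \(M\in\cF\), the map
\[
\colim_{S\in\cF_{/N}}\Hom(1,S\otimes M)\to\Hom(1,N\otimes M)
\]
is an isomorphism.
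We may take \(M=G\).
Lemma \ref{lem:null}(2), with \(S=\bigoplus C_{k_n}\), gives surjectivity on homotopy groups.
A class for \(S\) that dies for \(N\) lifts to \(\fib(S\to N)\).
By surjectivity it comes from some \(S'\to\fib(S\to N)\) with \(S'\in\cF\), so it dies for \(\cofib(S'\to S)\).
This proves the claim.

By the claim and \eqref{eq:sections}, the source of \eqref{eq:nuclear} is the same in \(\Ind(\cF)\) as in \(\cI(\X)\) when \(Q\in\cF\) and \(x\in\Ind(\cF)\).
Thus the objects of the intersection are nuclear in \(\Ind(\cF)\).
The converse holds because \(\Ind(\cF)\to\cI(\X)\) preserves nuclear objects.

For general \(\X\), membership in \(\Ind(\cF)\) is local by (T1) and Proposition \ref{prop:torsion}(2).
Moreover, \(\eNuc\) satisfies Zariski descent.
This is proved in \cite[Appendix A]{Mat26} for covers of any locally rigid category by smashing localizations, provided that the unit and the idempotent algebras, here \(j_*1\), are \(\omega_1\)-compact.
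So the intersection is a sheaf, and it equals \(\csNuc(\X)\).

If \(x=\colim yM_i\) is nuclear with \(M_i\in\cF\), then \(x=\nu x=\colim\Lambda M_i\).
By Lemma \ref{lem:tame}, \(\nu\) maps \(\Ind(\cF)\) into \(\csNuc(\X)\).
It is thus a continuous right adjoint and a retraction of \(\csNuc(\X)\subset\Ind(\cF)\).
The remaining assertions follow.
\end{proof}

From now on we treat both categories together.
Put \(\cA(\X)=E^{\omega_1}\) if \(\Nuc=\eNuc\), and \(\cA(\X)=\cF(\X)\) if \(\Nuc=\csNuc\).
Then
\[
\Nuc(\X)=\eNuc(\X)\cap\Ind(\cA(\X)),
\]
and this category is generated by \(\Lambda\cA(\X)\).
Its compact objects are the dualizable objects of \(E\).
Tensor products and pullbacks on \(\cI\) restrict to \(\Nuc\) and make it a contravariant functor to \(\CAlg(\dualpr)\).
The functor \(L:\Nuc(\X)\to E\) has the fully faithful left adjoint \(\iota\), so it is the quotient by the tensor ideal of generic objects.

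\begin{cor}\label{cor:compact}
Let \(T_n:Q_n\to M_n\) be \(n\)-small, with \(Q_n\) dualizable and \(\bigoplus M_n\in\cA(\X)\).
\begin{enumerate}
\item The induced map \(\bigoplus yQ_n\to\Lambda(\bigoplus M_n)\) is compact in \(\Nuc(\X)\).
\item If \(\Psi\) is a continuous functor on \(E\) such that \(\Psi L\) is strongly continuous on \(\Nuc(\X)\), then \(\Psi(T_n)=0\) for almost all \(n\).
\end{enumerate}
\end{cor}
\begin{proof}
The map in (1) factors through \(\Lambda(\bigoplus T_n)\), so it is compact in \(\cI(\X)\) and hence in \(\Nuc(\X)\).
In (2), it follows that \(\bigoplus\Psi(T_n)\) is compact, so it factors through a finite subsum of \(\bigoplus\Psi(M_n)\).
\end{proof}

\section{Strongly continuous functors and generic objects}

The goal of this section is Theorem \ref{thm:continuity}: strongly continuous functors preserve generic objects.
We need two lemmas.
The first supplies small morphisms, and the second reduces nilpotence to the case of a field.

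\begin{lem}\label{lem:small}
Let \(x\) be a generic nuclear object presented by \(\cS\), and let \(k\geq0\).
Every map \(yQ\to x\) with \(Q\in E^{\omega_1}\) factors as \(yQ\to yS\to x\), where \(S\in\cS\) and \(Q\to S\) is \(k\)-small.
\end{lem}
\begin{proof}
Write \(x=\colim yM_i\).
By \eqref{eq:sections} and \eqref{eq:nuclear}, the map comes from a witness \(1\to Q^\vee\otimes M_i\).
We have \(\colim_i\Hom(W_k,Q^\vee\otimes M_i)=\Hom(W_k,Q^\vee\otimes Lx)=0\).
After increasing \(i\), the witness therefore factors through \(C_k\).
Finally, factor \(yM_i\to x\) through a member of \(\cS\).
\end{proof}

\begin{lem}\label{lem:nilpotent}
Let \(R\) be a connective \(\mathbb E_\infty\)-ring, and let \(e\) be an endomorphism of a perfect \(R\)-module \(P\).
If \(P[e^{-1}]\otimes_R\kappa=0\) for every residue field \(\kappa\) of \(\pi_0R\), then \(e\) is nilpotent.
\end{lem}
\begin{proof}
The telescope \(P[e^{-1}]\) underlies the perfect module \(\cofib(1-te:P[t]\to P[t])\) over the flat polynomial ring \(R[t]\).
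This module vanishes over each \(\kappa[t]\), hence at each residue field of \(\pi_0R[t]\).
It is zero by Nakayama's lemma.
As \(P\) is compact, some power of \(e\) is null.
\end{proof}

\begin{prop}\label{prop:vanishing}
Let \(R\) be a connective \(\mathbb E_\infty\)-ring.
Every strongly continuous functor \(F:\Nuc(\X)\to D(R)\) kills the generic objects.
\end{prop}
\begin{proof}
By \eqref{eq:generic}, it suffices to treat \(x=\eta\otimes\Lambda M\) with \(M\in\cA(\X)\).
This object is presented by a class \(\cS\) whose countable coproducts lie in \(\cA(\X)\).
Indeed, take \(\cS=E^{\omega_1}\) for \(\eNuc\), and use Lemma \ref{lem:tame} for \(\csNuc\).
Put \(H=F\Lambda\) on \(\cA(\X)\).
Applying \(F\nu\) to a map \(a:yQ\to x\) with \(Q\in\cS\) gives a map \(H(Q)\to F(x)\).
Since \(F\nu\) is continuous on \(\Ind(\cA(\X))\), every element of \(\pi_*F(x)\) lies in the image of such a map.
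We fix \(a\) and show that \(H(Q)\to F(x)\) is zero on homotopy groups.

For each \(n\ge1\), repeated use of Lemma \ref{lem:small} factors \(a\) through a chain
\[
Q=Q_{n,0}\to Q_{n,1}\to\cdots\to Q_{n,n}
\]
of \(n\)-small maps between members of \(\cS\).
Put \(Z=\bigoplus_{n\geq1}\bigoplus_{i=0}^nQ_{n,i}\in\cA(\X)\).
Let \(T:Z\to Z\) be given by the maps in the chains, and by zero on each \(Q_{n,n}\).
By Lemma \ref{lem:null}(1), \(T\) is trace-class.
Thus \(H(T)\) is compact, and it factors as
\[
H(Z)\xrightarrow{\alpha}P\xrightarrow{\beta}H(Z)
\]
with \(P\) perfect.

Suppose first that \(R\) is a field, and that \(v\in\pi_*H(Q)\) has nonzero image in \(\pi_*F(x)\).
Let \(v_n\in\pi_*H(Z)\) be the image of \(v\) under the inclusion of \(Q_{n,0}\).
The projection of \(H(T)v_n\) to \(H(Q_{m,1})\) is nonzero exactly when \(m=n\).
So \(H(T)\) has infinite rank on homotopy groups, which contradicts the factorization through \(P\).
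This proves the proposition for fields.

Now let \(R\) be arbitrary.
The endomorphism \(T\) is a coproduct of nilpotent endomorphisms, so \(Z[T^{-1}]=0\) in \(E\).
Hence the telescope \(x'\in\Nuc(\X)\) of \(\Lambda T\) is generic.
We have \(F(x')\cong P[e^{-1}]\) with \(e=\alpha\beta\).
The case of a field, applied to the functors \(F(-)\otimes_R\kappa\), shows that Lemma \ref{lem:nilpotent} applies.
Thus \(e\) is nilpotent, and \(H(T)^n=0\) for some \(n\).
The map \(Q_{n,0}\to Q_{n,n}\) is a matrix entry of \(T^n\).
Therefore \(H(Q)\to H(Q_{n,n})\to F(x)\) is zero.
\end{proof}

\begin{thm}\label{thm:continuity}
Every strongly continuous functor \(F:\Nuc(\X)\to\Nuc(\Y)\) preserves generic objects.
Hence \(LF\cong F_\tors L\) for a unique continuous functor \(F_\tors:\Dtors(\X)\to\Dtors(\Y)\).
\end{thm}
\begin{proof}
By Lemma \ref{lem:lambda}(3), the composite of \(K_\Y\otimes L:\Nuc(\Y)\to\Dtors(\Y)\) with \(\iota\) is tensoring with a dualizable object.
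So \(K_\Y\otimes L\) is strongly continuous.
For an affine open subset \(V=\Spf B\) of \(\Y\), it follows that
\begin{equation}\label{eq:test}
j_V^*(K_\Y\otimes LF):\Nuc(\X)\to\Dtors(V)\subset D(B)
\end{equation}
is strongly continuous.
If \(x\) is generic, Proposition \ref{prop:vanishing} gives \(K_\Y\otimes LFx=0\), and so \(LFx=0\).
\end{proof}

\section{Fourier--Mukai functors and full faithfulness}

We now study the passage from \(F\) to \(F_\tors\).
After two lemmas we prove Theorem \ref{thm:functors}, and then apply it to equivalences and to monoidal functors.

The first lemma is a form of Efimov's description of \(\eNuc\) as a dualizable internal Hom \cite[\S3]{Efi25}.
We prove it in the generality that we need.

\begin{lem}\label{lem:lifting}
Let \(\cC\) be dualizable.
\begin{enumerate}
\item The functor \(\FunLL(\cC,\cI(\Y))\to\FunL(\cC,\Dtors(\Y)):F\mapsto LF\) is fully faithful.
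\item If \(F:\cC\to\cI(\Y)\) is strongly continuous and \(K_\Y\otimes F\) has nuclear values, then \(F\) has nuclear values.
\end{enumerate}
\end{lem}
\begin{proof}
Let \(F\) be strongly continuous, and let \(\Delta\) be a continuous endofunctor of \(\cI(\Y)\).
The functor \(F\) carries \(\hat{\mathcal Y}(x)\) to an ind-object isomorphic to a system of compact objects.
On compact objects \(\id\to yL\) is invertible.
Hence \(\Delta F\cong(\Delta yLF)^c\).
For any continuous \(F':\cC\to\cI(\Y)\), equation \eqref{eq:approximation} now gives
\begin{equation}\label{eq:lifting}
\Hom(F',\Delta F)\cong\Hom(F'|_{\cC^{\omega_1}},\Delta yLF|_{\cC^{\omega_1}}).
\end{equation}
For \(\Delta=\id\) the right side is \(\Hom(LF',LF)\), which proves (1).

For (2), take \(\Delta=\cofib(\nu\to\id)\).
We have \(K_\Y\otimes\Delta F\cong\Delta(K_\Y\otimes F)=0\), and therefore \(\Delta F\cong\eta\otimes\Delta F\).
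Let \(M\in\Dtors(\Y)\), and let \(Q\) be \(\omega_1\)-compact.
Then \(\Hom(\eta\otimes yQ,yM)=0\) because \(L\eta=0\).
By Lemma \ref{lem:lambda}(1), also
\[
\Hom(\eta\otimes yQ,\Lambda M)\cong\lim_k\Hom(C_k,Q^\vee\otimes M)=0.
\]
It follows that \(\Hom(\eta\otimes w,\Delta yM)=0\) for all \(w\in\cI(\Y)\).
So the right side of \eqref{eq:lifting} vanishes for \(F'=\Delta F\), and \(\Delta F=0\).
\end{proof}

Let \(\Phi:\Dtors(\X)\to\Dtors(\Y)\) be continuous.
Let \(U=\Spf A\subset\X\) and \(V=\Spf B\subset\Y\) be affine open subsets, with ideals of definition \(I\) and \(J\).
The torsion \(B\)-module
\[
\Phi_{U,V}=j_V^*\Phi(j_{U*}1)
\]
is an \(A\otimes B\)-module, and \(j_V^*\Phi j_{U*}\cong-\otimes_A\Phi_{U,V}\).
These modules are the local pieces of the Fourier--Mukai kernel of \(\Phi\).

\begin{defn}\label{defn:admissible}
The functor \(\Phi\) is \emph{admissible} if
\begin{enumerate}
\item[(a)] it sends compact objects to dualizable objects, and
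\item[(b)] for all \(U,V\) as above, a single power of \(I\) annihilates \(\pi_*(\Kos(J)\otimes_B\Phi_{U,V})\).
\end{enumerate}
Here \(\Kos(J)\) is the Koszul complex on finitely many generators of \(J\).
\end{defn}

Given \(\Phi\), we write \(\Psi=K_\Y\otimes\Phi\).
Condition (a) implies that \(\Phi\) preserves \(\omega_1\)-compact objects, and that \(\Psi\) preserves compact objects and \(\cT\).
Since \(j_V^*K_\Y\) and \(\Kos(J)\) generate the same thick subcategory, (b) says that a power of \(I\) annihilates \(\pi_*\Psi_{U,V}\).

\begin{lem}\label{lem:uniform}
Let \(\Phi\) be admissible, and suppose that \(\Nuc=\csNuc\) or that \(\Y\) is truncated.
Then \(\Ind(\Psi)(\eta\otimes yM)=0\) in \(\cI(\Y)\) for every \(M\in\cA(\X)\).
\end{lem}
\begin{proof}
By (T1) and Proposition \ref{prop:torsion}(2), it suffices to prove the same statement for the functor \(j_V^*\Psi j_{U*}=-\otimes_AP\), where \(P=\Psi_{U,V}\), and for \(M\in\cA(U)\).
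In \(\Ind(\Perf(A))=D(A)\), the \v{C}ech complex builds \(\eta\) in finitely many steps from modules \(A[1/f]\) with \(f\in I\).
So it suffices to show that each \(f\in I\) is a nilpotent endomorphism of the \(B\)-module \(M\otimes_AP\).

By Proposition \ref{prop:torsion}(2), \(W_1\otimes_AP\) lies in \(\cT(V)\), and hence in \(\thick(B^{(\nat)})\subset D(B)\).
It is therefore bounded below, and bounded if \(B\) is truncated.
Since \(I\) acts nilpotently on \(\pi_*P\), the condition \(\pi_nP\neq0\) implies \(\pi_{n-r}(W_1\otimes_AP)\neq0\).
Thus \(P\) is also bounded below, and bounded if \(B\) is truncated.
Each \(\tau_{\le m}P\) has a finite Postnikov filtration, and a power of \(f\) is zero on each graded piece.
Hence \(f\) is a nilpotent endomorphism of the \(A\otimes B\)-module \(\tau_{\le m}P\).
If \(B\) is truncated, then \(P=\tau_{\le m}P\) for large \(m\), and we are done.

Suppose instead that \(\Nuc=\csNuc\).
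There is a \(d\) such that \(\Hom_B(W_1\otimes_AP,-)\) lowers connectivity by at most \(d\).
The same \(d\) works for every \(W_k\), which is an iterated extension of copies of \(W_1\).
As \(P=\colim W_k\otimes_AP\), the functor \(\Hom_B(P,-)\) lowers connectivity by at most \(d+1\).
So \(\pi_0\End_B(P)\to\pi_0\Hom_B(P,\tau_{\le d+1}P)\) is injective, and \(f\) is nilpotent on the \(B\)-module \(P\).
It is then nilpotent on \(M\otimes_AP\) for \(M=G\), and so for all \(M\in\thick(G)=\cA(U)\).
\end{proof}

\begin{thm}\label{thm:functors}
For all formal schemes \(\X,\Y\), the functor
\[
\FunLL(\Nuc(\X),\Nuc(\Y))\to\FunL(\Dtors(\X),\Dtors(\Y)):F\mapsto F_\tors
\]
is fully faithful and has admissible values.
If \(\Nuc=\csNuc\) or \(\Y\) is truncated, every admissible functor is in its essential image.
\end{thm}
\begin{proof}
The functor \(F\mapsto LF\cong F_\tors L\) is fully faithful by Lemma \ref{lem:lifting}(1), and so is precomposition with the quotient functor \(L\).
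This proves full faithfulness.

Let \(\Phi=F_\tors\).
Condition (a) holds because \(F\) preserves compact objects.
Suppose that (b) fails, so that some \(f\in I\) is not nilpotent on \(\pi_*\Psi_{U,V}\).
For each \(n\), choose \(e_n\) such that \(f^{e_n}\) acts as zero on \(W_n^\vee\otimes j_{U*}1\); this is possible since \(W_n^\vee|_U\) is compact.
The object \(j_{U*}1\) is a filtered colimit of compact objects.
Hence there is a map \(s_n:Q_n\to j_{U*}1\), with \(Q_n\) compact, such that \(j_V^*\Psi(f^{e_n}s_n)\ne0\).
By the choice of \(e_n\), the witness of \(f^{e_n}s_n\) vanishes on \(W_n\), so this map is \(n\)-small.
Also \((j_{U*}1)^{(\nat)}=j_{U*}G\) lies in \(\cF(\X)\).
This contradicts Corollary \ref{cor:compact}(2), because \(j_V^*\Psi L\) is the strongly continuous functor \eqref{eq:test}.

Conversely, let \(\Phi\) be admissible, and assume that \(\Nuc=\csNuc\) or \(\Y\) is truncated.
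Let \(F:\Nuc(\X)\to\cI(\Y)\) be the restriction of \(\Ind(\Phi)\).
It is strongly continuous and satisfies \(LF\cong\Phi L\).
For \(x\in\Nuc(\X)\), Lemma \ref{lem:uniform} gives \(\Ind(\Psi)(\eta\otimes x)=0\).
By \eqref{eq:generic}, and since \(\Psi\) preserves compact objects,
\[
K_\Y\otimes Fx\cong\Ind(\Psi)(x)\cong\Ind(\Psi)(\iota Lx)\cong\iota\Psi Lx.
\]
This object is nuclear, so \(F\) takes values in \(\eNuc(\Y)\) by Lemma \ref{lem:lifting}(2).

Finally, let \(M\in\cF(\X)\).
By Lemma \ref{lem:uniform}, \(\Psi M\to\Psi(C_k\otimes M)\) is null for some \(k\).
Then \(\Psi M\) is a retract of \(\Psi(W_k\otimes M)\in\cT(\Y)\), so \(\Phi M\in\cF(\Y)\).
By Proposition \ref{prop:cs}, \(F\) maps \(\csNuc(\X)\) into \(\csNuc(\Y)\).
\end{proof}

\begin{cor}\label{cor:morita}
Suppose that \(\Nuc=\csNuc\), or that \(\X\) and \(\Y\) are truncated.
Then \(F\mapsto F_\tors\) identifies the space of equivalences \(\Nuc(\X)\cong\Nuc(\Y)\) with the space of equivalences \(\Dtors(\X)\cong\Dtors(\Y)\).
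\end{cor}
\begin{proof}
The construction respects composition and identities.
By Theorem \ref{thm:functors}, it therefore suffices to show that every equivalence \(\Phi\) is admissible.
Condition (a) is clear.
The \(B\)-module \(\Psi_{U,V}\) is both torsion and complete, so the projection formula gives
\[
\Psi_{U,V}\cong\Hom(1,S\otimes\Phi j_{U*}1),\qquad S=K_\Y\otimes j_{V*}1.
\]
Consider all objects \(S\) for which a power of \(I\) annihilates the homotopy groups of this mapping spectrum.
They form a thick subcategory.
For \(S=K_\Y^{(\nat)}\) the spectrum is
\[
\Hom(\Phi^{-1}(K_\Y^\vee),j_{U*}1)^{(\nat)},
\]
a sum of copies of one perfect torsion \(A\)-module.
So the subcategory contains \(\cT(\Y)\).
By Proposition \ref{prop:torsion}(2), it contains \(K_\Y\otimes j_{V*}1\), which is (b).
\end{proof}

\begin{example}\label{example:unbounded}
We construct a non-truncated \(\X\) and an autoequivalence of \(\Dtors(\X)\) that is not induced by a strongly continuous endofunctor of \(\eNuc(\X)\).
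The preceding proof shows that it is nevertheless admissible.

Let \(B=\mathbf Q[u]\otimes\Sigma^\infty_+S^1\), with \(u\) in degree \(2\).
Then \(B\)-modules are local systems of \(\mathbf Q[u]\)-modules on \(\mathbf{CP}^\infty\).
For a generator \(c\in H^2(\mathbf{CP}^\infty;\mathbf Q)\), the class \(h=uc\) defines a natural endomorphism \(h_M:M\to M\) of \(B\)-modules.
It is zero on homotopy groups, because \(c\) vanishes at a point.
The module \(P_n=\mathbf Q[u]\otimes\Sigma^\infty_+S^{2n+1}\) is perfect, and \(h^n\) is nonzero on it.
Indeed, on homotopy orbits \(h^n\) sends the fundamental class of \(\mathbf{CP}^n\) to a nonzero multiple of \(u^n[\mathrm{pt}]\).

Let \(\X=\Spf B[t]^\wedge_t\).
The objects of \(\Dtors(\X)\) are pairs \((M,t)\) of a \(B\)-module and an endomorphism that is locally nilpotent on \(\pi_*M\).
So \(\Phi(M,t)=(M,t+h_M)\) is an autoequivalence.
Let \(\Psi(M,t)=\cofib(t+h_M)\in D(B)\), the composite of \(\Phi\) with pullback to \(\Spec B\).
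If \(\Phi=F_\tors\), then \(\Psi L\) is strongly continuous on \(\eNuc(\X)\).

Let \(Q_n\) be the torsion part of \(P_n[t]\), which is dualizable in \(\Dtors(\X)\).
Since \(t+h\) is invertible on \(P_n[t^{\pm1}]\), we have \(\Psi(Q_n)\cong\cofib(t+h:P_n[t]\to P_n[t])\cong P_n\).
Under this isomorphism, \(\Psi\) sends the \(n\)-small map \(t^n:Q_n\to Q_n\) to \((-h)^n\neq0\).
This contradicts Corollary \ref{cor:compact}(2).
\end{example}

\begin{thm}\label{thm:tannaka}
For all formal schemes \(\X,\Y\), pullback induces an equivalence
\[
\Map(\Y,\X)\cong\Map_{\CAlg(\dualpr)}(\Nuc(\X),\Nuc(\Y)).
\]
\end{thm}
\begin{proof}
Consider the map
\[
\Map_{\CAlg(\dualpr)}(\Nuc(\X),\Nuc(\Y))\to\Map_{\CAlg(\pr)}(\Nuc(\X),\Dtors(\Y))
\]
given by composition with \(L\).
A space of maps of commutative algebras is a limit of products of spaces of maps from tensor powers of the source to the target.
Lemma \ref{lem:lifting}(1), applied to \(\cC=\Nuc(\X)^{\otimes n}\) for all \(n\ge0\), therefore shows that this map is a monomorphism.
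By Theorem \ref{thm:continuity}, it lands in the union of components \(\Map_{\CAlg(\pr)}(\Dtors(\X),\Dtors(\Y))\).
The composite from \(\Map(\Y,\X)\) to this last space is an equivalence by Proposition \ref{prop:tannaka}.
Hence the monomorphism is an equivalence onto it, and the theorem follows.
\end{proof}

For a ring \(k\) we have \(\Nuc(\Spec k)=D(k)\), by Lemma \ref{lem:lambda}(3) with \(P=1\).
Passing to objects over \(\Spec k\) gives the \(k\)-linear version of the theorem, for every \(k\).

\section{Reconstruction from the triangulated category}

In this last section we characterize torsion modules in terms of products, and deduce Theorem \ref{intro:reconstruction}.
We identify \(\Dtors(\X)\) with its image under \(\iota\).

\begin{thm}\label{thm:products}
A compact object \(P\) of \(\Nuc(\X)\) lies in \(\Dtors(\X)\) if and only if the product \(\prod_\nat P\) lies in the localizing subcategory generated by the compact objects of \(\Nuc(\X)\).
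Consequently, every triangulated equivalence \(\Ho(\Nuc(\X))\cong\Ho(\Nuc(\Y))\) identifies the torsion subcategories, and also the subcategories of generic objects.
\end{thm}
\begin{proof}
If \(P\) is torsion, then \(\prod_\nat P\cong P\otimes\prod_\nat1\) is torsion by Lemma \ref{lem:lambda}(3), and torsion objects are generated by compact ones.

Conversely, suppose that \(\prod_\nat P\) lies in the localizing subcategory, so that it is a filtered colimit of compact objects.
Regard \(P\) as a dualizable object of \(E\).
The map \(T_n:C_n^\vee\otimes P\to P\) is \(n\)-small, and \(P^{(\nat)}\in\cF(\X)\).
By Corollary \ref{cor:compact}(1), the composite
\[
\bigoplus_ny(C_n^\vee\otimes P)\to\Lambda(P^{(\nat)})\to\prod_\nat yP
\]
is compact, so it factors through a dualizable object \(Q\).
Thus \(\bigoplus_{n<m}T_n\) factors through \(Q\) for every \(m\).

Restrict to an affine open subset \(\Spf A\), where all these objects are perfect \(A\)-modules.
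Let \(\kappa\) be the residue field at a prime of \(\pi_0A\) that does not contain \(I\).
Then \(W_n\otimes_A\kappa=0\), so each \(T_n\otimes_A\kappa\) is invertible.
Hence
\[
m\cdot\dim\pi_*(P\otimes_A\kappa)\le\dim\pi_*(Q\otimes_A\kappa)\qquad\text{for all }m,
\]
and \(P\otimes_A\kappa=0\).
So \(P\) is locally a perfect torsion module, and it is compact in \(E\) by (T2).

Compact objects, products, and localizing subcategories are all visible in the triangulated category.
The last assertion follows, since \(\Dtors(\X)\) is generated by its compact objects and the generic objects form its right orthogonal.
\end{proof}

The proof of (1) below uses point objects, an idea of Bondal and Orlov \cite{BO01}.

\begin{thm}\label{thm:reconstruction}
Let \(F:\Ho(\Nuc(\X))\to\Ho(\Nuc(\Y))\) be a triangulated equivalence.
Then \(\X\cong\Y\) in each of the following cases.
\begin{enumerate}
\item \(\X=\Spf A\) for an ordinary ring \(A\), and \(\Y\) is arbitrary.
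\item \(\X\) and \(\Y\) are classical, and \(F\) is symmetric monoidal.
\end{enumerate}
\end{thm}
\begin{proof}
(1) The object \(P=F(1)\) is compact, so it is a dualizable object of \(\Dtors(\Y)\).
We first show that it is invertible.
Let \(\kappa\) be the residue field of a point of \(\Y\), regarded as an object of \(\Dtors(\Y)\).
It is a retract of a shift of \(K_\Y\otimes\kappa\), so \(\iota\kappa\cong\Lambda\kappa\) by Lemma \ref{lem:lambda}(3).
By Theorem \ref{thm:products}, \(M=F^{-1}(\iota\kappa)\) is a nonzero torsion \(A\)-module.
It satisfies
\[
\pi_*M\cong\pi_*\Hom(P,\kappa),\qquad\pi_0\End(M)=\kappa,\qquad\pi_n\End(M)=0\quad(n>0).
\]
Let \(\kappa'\subset\kappa\) be the fraction field of the image of \(A\to\pi_0\End(M)\).
The homotopy groups of \(M\) are \(\kappa'\)-vector spaces.
Let \(a\le b\) be the extreme degrees in which they are nonzero.
A nonzero linear map \(\pi_aM\to\pi_bM\) gives a composite
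\[
M\to(\pi_aM)[a]\to(\pi_bM)[a]\to M[a-b]
\]
which is nonzero on \(\pi_a\).
Hence \(a=b\).
Since \(\End_{\kappa'}(\pi_aM)=\kappa\) is commutative, \(\pi_aM\) has dimension one over \(\kappa'=\kappa\).
So all fibres of \(P\) are one-dimensional.
The cofibre of \(P^\vee\otimes P\to1\) is then locally perfect with zero fibres at all points of \(\Y\), and so it vanishes.
Thus \(P\) is invertible.

After tensoring with \(P^{-1}\), we may assume \(F(1)=1\).
Then the \(\mathbb E_\infty\)-ring \(\End(1_\Y)\) is discrete, and \(F\) identifies it with \(A\).
This gives a symmetric monoidal functor \(D(A)\to\Dtors(\Y)\).
For \(f\in I\), the telescope of \(f:1\to1\) is generic in \(\Nuc(\X)\), and hence in \(\Nuc(\Y)\).
So the functor kills \(A[1/f]\), and it factors through a symmetric monoidal functor \(\Phi:\Dtors(\X)\to\Dtors(\Y)\).

The functor \(\Phi\) is fully faithful on \(\thick(1)\), which contains the compact generator \(W_1\).
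The perfect \(A\)-module \(F^{-1}(y\Phi W_1)\) has homotopy modules \(\pi_*\Hom(1,\Phi W_1)\cong\pi_*W_1\).
Its support is therefore \(V(I)\).
Perfect \(A\)-modules with equal supports generate the same thick subcategory \cite{Tho97}, so it is a compact generator of \(\Dtors(\X)\).
By Theorem \ref{thm:products}, \(\Phi W_1\) is a compact generator of \(\Dtors(\Y)\).
Hence \(\Phi\) is an equivalence, and Proposition \ref{prop:tannaka} gives \(\X\cong\Y\).

(2) By Theorem \ref{thm:products}, \(F\) induces a tensor triangulated equivalence between the quotients by the generic objects, which are \(\Ho(\Dtors(\X))\) and \(\Ho(\Dtors(\Y))\).
For classical \(\X\), Matsukawa's variant of the Balmer spectrum \cite{Bal05} recovers the ringed space \(\X\) from this tensor triangulated category \cite[\S4]{Mat26}.
The ringed space determines the topology on the structure sheaf, because the radical of a finitely generated ideal of definition consists of the functions that vanish at every point.
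\end{proof}

\appendix

\section{Complements on torsion modules}

Nuclear modules play no role in this appendix.
The two lemmas below prove Proposition \ref{prop:torsion}.
We then establish Tannaka duality for \(\Dtors\).

\begin{lem}\label{lem:nakayama}
Let \(M\in\Dtors(\Spf A)\).
If the \(A\)-module \(W_1\otimes M\) lies in \(\thick(A)\), respectively in \(\thick(A^{(\nat)})\), then \(M\) lies in \(\thick(1)\), respectively in \(\thick(G)\).
\end{lem}
\begin{proof}
Regard \(M\) as a complete module.
Its homotopy groups are derived complete, and a derived complete module \(N\) with \(N=IN\) is zero.
Since \(W_1\otimes M\) is bounded below, applying this to one \(f_i\) at a time shows that \(M\) is bounded below.

Put \(\bar A=\pi_0A/I\) and \(\bar M=M\otimes_A\bar A\).
Then \(\bar M\) is a summand of \(W_1\otimes_A\bar M\).
After replacing \(M\) by \(M\oplus M[1]\), we can therefore represent \(\bar M\) by a bounded complex \(F_b\to\cdots\to F_a\) of finitely, respectively countably, generated free \(\bar A\)-modules.
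Looking at the lowest homotopy group, we see that \(M\) is \(a\)-connective and that \(\pi_aM\to\pi_a\bar M\) is surjective.
So \(F_a[a]\to\bar M\) lifts to a map from a shifted completed free module to \(M\).
The reduction of its cofibre is represented by a shorter complex.
After finitely many steps the reduction is zero, and then so is the module.
\end{proof}

The next lemma is a formal analogue of a theorem of Neeman on open immersions of separated schemes \cite{Nee21}.

\begin{lem}\label{lem:open}
For every open subset \(j:U\to\X\), we have \(j_*\cT(U)\subset\cT(\X)\).
\end{lem}
\begin{proof}
Adding affine open subsets one at a time, we may assume that \(\X=U\cup V\), with \(V\) affine and \(U\cap V=D(g_1)\cup\cdots\cup D(g_m)\), \(m\geq1\).
The category \(\cT(\X)\) is stable under \((-)^{(\nat)}\) and under tensor products.
Put \(e=\fib(1\to j_*1)\).
Since \(j^*K\) is a compact generator on \(U\), it suffices to prove \(K\otimes e\in\cT(\X)\).
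Since \(K\) is a retract of \(K\otimes K^\vee\otimes K\), it even suffices to prove \(K^{\otimes m}\otimes e\in\cT(\X)\).

By (T2), multiplication by \(g_i\) on \(K|_V\) is represented by a fraction.
That is, there are a compact \(Q_i\) and maps \(s_i,t_i:Q_i\to K\) such that \(s_i|_V\) is invertible and \(t_i|_V=g_is_i|_V\).
Put
\[
R_i=\cofib\big(s_i-t_i\cdot\mathrm{shift}:Q_i^{(\nat)}\to K^{(\nat)}\big),\qquad S=\bigotimes_{i=1}^m\fib(K\to R_i),
\]
where \(K\to R_i\) comes from the first summand.
Then \(S\in\cT(\X)\).
The restriction \(R_i|_V\) is the telescope \(K|_V[g_i^{-1}]\), so \(S|_V\cong(K^{\otimes m}\otimes e)|_V\).
In particular \(S|_{U\cap V}=0\).
By Mayer--Vietoris, \(j_{V*}(S|_V)\) is a summand of \(S\).
Since \(e|_U=0\), this summand is \(K^{\otimes m}\otimes e\).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:torsion}]
Part (1) follows from Lemma \ref{lem:nakayama}.
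In (2), the assertions about \(j^*\) are clear.
Lemma \ref{lem:open} and the projection formula show that \(j_*\) preserves \(\cT\) and \(\cF\).
In particular it sends compact objects to \(\omega_1\)-compact objects, and so it preserves \(\omega_1\)-compact objects.
\end{proof}

For schemes, the following statement is part of Bhatt's Tannaka duality \cite[Theorem 1.5]{Bha16}.
Related results for formal stacks over a fixed adic base appear in \cite{MS26}.

\begin{prop}\label{prop:tannaka}
For all formal schemes \(\X,\Y\), pullback induces an equivalence
\[
\Map(\Y,\X)\cong\Map_{\CAlg(\pr)}(\Dtors(\X),\Dtors(\Y)).
\]
\end{prop}
\begin{proof}
As \(\Y\) varies, this is a map \(h_\X\to h'_\X\) of Zariski sheaves.
Suppose that \(\X=\Spf A\).
We may then take \(\Y=\Spf B\).
Continuous symmetric monoidal functors \(D(A)\to\Dtors(\Y)\) correspond to maps \(A\to\End(1)=B\).
Such a functor factors through the quotient \(\Dtors(\X)\) if and only if \(B[1/f]^\wedge_J=0\) for all \(f\in I\), that is, if and only if \(I\) maps into \(\sqrt J\).
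This settles the affine case.

In general, let \(U\subset\X\) be open, and let \(Q_U\) be a compact generator of \(\ker j_U^*\).
The map \(h'_U\to h'_\X\) is a monomorphism, whose image consists of the functors that kill \(Q_U\).
For \(\Phi\in h'_\X(\Y)\), the object \(\Phi(Q_U)\) is dualizable, hence locally perfect.
The points where its fibre is zero form a quasi-compact open subset \(\Y_U\), and \(\Phi(Q_U)\) vanishes there.
If \(\Phi=\phi^*\), then \(\Y_U=\phi^{-1}(U)\).
Thus the preimage of \(h'_U\) in \(h_\X\) is \(h_U\).

For a finite affine cover \(\{U_i\}\) of \(\X\), we have \(\bigotimes Q_{U_i}=0\), so the \(\Y_{U_i}\) cover \(\Y\).
Hence the subsheaves \(h'_{U_i}\) cover \(h'_\X\).
Over each of them \(h_\X\to h'_\X\) is an equivalence by the affine case, so it is an equivalence.
\end{proof}

\end{document}
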